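\documentclass[a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Op}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\por}{\mathsf{por}}
\newcommand{\To}{\Rightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Parametric polymorphism has no Scott model\\ in continuous domains}
\author{Claude}
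\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the Scott model of PCF has no relationally parametric extension
  to polymorphism within the theory of continuous domains. If a model of
  System~F interprets types as continuous (or just core-compact) dcpos with a
  least element, and function types by all Scott continuous maps, then it is
  parametric only if it is trivial. This holds whichever parametric families
  are admitted into the polymorphic types, and the obstruction is already
  present for predicative polymorphism. Moreover, no such model is fully
  abstract for polymorphic PCF with parallel-or, and there is a semidecidable,
  parametric test that no program defines. Thus Plotkin's full abstraction and
  definability theorems both fail in the presence of polymorphism.
\end{abstract}

\section{Introduction}
We prove that continuous domains cannot model parametric polymorphism. The model
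of PCF introduced by Scott~\cite{Scott} interprets types as algebraic domains
and function types by all continuous maps. Plotkin~\cite{Plotkin77} proved that
it is computationally adequate, that it is fully abstract once a parallel
operation is added to the language, and that one more operation makes all its
computable elements definable. More recently, de~Jong~\cite{deJong} constructed
the model in predicative univalent type theory. He showed that the propositions
arising from programs of base type are semidecidable, and asked what happens at
other types. De~Jong and Escard\'o~\cite{deJongEscardo} went on to develop
continuous and algebraic domains in that setting.

Our aim is to determine whether this kind of semantics reaches polymorphic
types. Domain models of polymorphism have been known since 1979, but none of
them is \emph{parametric} in the sense of Reynolds~\cite{Reynolds83}.
Parametricity is the property that justifies reasoning about abstract types, and
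its absence from ordinary domain theory is a long-recognised gap; see the
survey~\cite{Survey} and the discussion in~\cite{BSS}. We show that for
continuous dcpos, and hence for Scott domains, bifinite domains, FS-domains,
L-domains and continuous lattices, the gap cannot be filled.

\subsection{Technical preliminaries}

\subsubsection{Polymorphism and parametricity}
System~F adds type variables and types $\forall X.\sigma$ to the simply typed
$\lambda$-calculus. An element of $\forall X.\sigma$ is a family with one
instance for each type $X$. It is parametric if its instances preserve all
admissible relations between types. Informally, such a family cannot tell two
implementations of an abstract type apart if one simulates the other.

\subsubsection{The idea of the proof}
Everything happens at the single type
\begin{equation}\label{eq:type}
  \forall X.\,((X\To Y)\To Y)\To(X\To X\To Y)\To Y, \tag{$\dagger$}
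\end{equation}
where $Y$ is a type of answers, such as the base type $\iota$ of PCF. We read
the two arguments as a \emph{quantifier} $\Q$ and a binary \emph{relation} $r$
on the abstract type $X$. Every positive sentence in $\Q$ and $r$ then gives an
element of~\eqref{eq:type}.

Consider the sentence $\Q x.\,r(x,x)$. If it holds in a continuous domain, then
finitely many cliques of $r$ are enough to satisfy $\Q$. So if we call $\Q$ many
times, a fixed proportion of the elements we receive must lie in one clique. On
the other hand, we construct admissible relations that let us halve this
proportion as often as we like, without a given continuous parametric observer
noticing. Together, these two facts prevent the sentence from being the supremum
of the elements way below it.

\subsection{Overview of results}
We work in classical mathematics. Our main result is the following.

\begin{maintheorem}[Theorem~\ref{thm:main}]
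  If all types of a parametric Scott model of System~F are continuous dcpos, or
  more generally core-compact dcpos, then they are all singletons.
\end{maintheorem}

The theorem does not cover dcpos that fail to be core-compact, nor models whose
function types omit some continuous maps. The paper is organised as follows.

\paragraph*{Sections~\ref{sec:domains} and~\ref{sec:models}.}
We recall the domain theory that we need, and define Scott models of System~F
and parametricity.

\paragraph*{Section~\ref{sec:pigeon}.}
We prove a pigeonhole principle for quantifiers on core-compact dcpos.

\paragraph*{Section~\ref{sec:critical}.}
We construct the admissible relations that make cliques smaller.

\paragraph*{Section~\ref{sec:main}.}
We prove the main theorem.

\paragraph*{Section~\ref{sec:fa}.}
We show that no Scott model in core-compact dcpos is fully abstract for
polymorphic PCF with parallel-or.

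\paragraph*{Section~\ref{sec:semidec}.}
We exhibit a parametric test that is semidecidable but does not arise from any
program, even if every element of the Scott model of PCF is added as a constant.

\paragraph*{Section~\ref{sec:size}.}
We explain that impredicativity plays no part in the obstruction.

\paragraph*{Section~\ref{sec:conclusion}.}
We state the questions that remain open.

\subsection{Related work}
Models of System~F in algebraic domains were given by
McCracken~\cite{McCracken}, by Amadio, Bruce and Longo~\cite{ABL}, and by
Coquand, Gunter and Winskel~\cite{CGW}. They satisfy all hypotheses of our main
theorem except parametricity. The restriction to strict relations in the
presence of recursion is discussed by Wadler~\cite{Wadler}, and
Plotkin~\cite{Plotkin93} showed that parametricity together with recursion
yields recursive types.

The known parametric models with recursion leave ordinary domain theory. They
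use partial equivalence relations~\cite{BMP}, following~\cite{BFSS}, or
topological domains~\cite{BSS}, or the syntax itself~\cite{Pitts}. Our theorem
shows that some such departure is necessary.

The closest negative results known to us are those of Reynolds and Jung.
Reynolds~\cite{Reynolds84} showed that polymorphism has no model in sets. His
proof is a cardinality argument, and it does not apply to domains, where the
relevant recursive equation has a solution. Jung~\cite{Jung} showed that the
particular product construction of~\cite{CGW} does not preserve certain classes
of domains. Our result does not depend on how the polymorphic types are
constructed. The example in Section~\ref{sec:semidec} plays a role similar to
Friedberg's effective operation that is not a partial recursive
functional~\cite{Friedberg}, but the construction is different.

\section{Basic domain theory}\label{sec:domains}
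We follow~\cite{AbramskyJung,Gierz}. Continuous maps and open sets always refer
to the Scott topology. We write $[D\to E]$ for the dcpo of continuous maps and
$\Op(D)$ for the lattice of open subsets of $D$. A \emph{sub-dcpo} is a subset
that is closed under directed suprema.

An element $x$ is \emph{way below} $y$, written $x\ll y$, if every directed set
with supremum above $y$ has a member above $x$. A dcpo is \emph{continuous} if
every element is the directed supremum of the elements way below it. In a
continuous dcpo, each set $\{y\mid x\ll y\}$ is open.

\begin{definition}
  A dcpo $D$ is \emph{core-compact} if $\Op(D)$ is a continuous lattice.
\end{definition}

Continuous and quasicontinuous dcpos are locally compact in their Scott
topology, hence core-compact~\cite{Gierz}. A \emph{clique} of a relation
$r\subseteq D\times D$ is a set $V$ with $V\times V\subseteq r$.

\begin{lemma}\label{lem:clique}
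  Let $D$ be core-compact and let $r$ be an open subset of the dcpo
  $D\times D$. If $r(x,x)$, then $x$ belongs to an open clique of $r$.
\end{lemma}
\begin{proof}
  The map $y\mapsto r[y]=\{z\mid r(y,z)\}$ from $D$ to $\Op(D)$ is continuous.
  Since $x\in r[x]$, there is an open $W\ll r[x]$ containing $x$. The set
  $\{y\in W\mid W\ll r[y]\}$ is open, contains $x$, and is a clique.
\end{proof}

A dcpo $E$ with $\bot$ is a \emph{strict retract} of $D$ if there are continuous
maps $e:E\to D$ and $q:D\to E$ with $q\circ e=\mathrm{id}$ and $e(\bot)=\bot$. A
relation $R\subseteq D\times D'$ between dcpos with $\bot$ is \emph{admissible}
if it contains $(\bot,\bot)$ and is closed under directed suprema.

\section{Scott models of polymorphism}\label{sec:models}
We use the environment models of Bruce, Meyer and Mitchell~\cite{BMM}, with
function types interpreted as in the Scott model of PCF.

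\begin{definition}\label{def:model}
  A \emph{Scott model of System~F} consists of a collection $\Ty$ of
  \emph{types}, a dcpo $D_A$ with $\bot$ for every $A\in\Ty$, and a type
  $\sem\sigma\eta$ for every type expression $\sigma$ and every valuation $\eta$
  of the type variables in $\Ty$. This assignment extends $\eta$ and respects
  substitution. Moreover, up to specified isomorphisms:
  \begin{enumerate}
  \item $D_{\sem{\sigma\To\tau}\eta}$ is
    $[D_{\sem\sigma\eta}\to D_{\sem\tau\eta}]$;
  \item $D_{\sem{\forall X.\sigma}\eta}$ is a sub-dcpo of
    $\prod_{A\in\Ty}D_{\sem\sigma\eta[X:=A]}$;
  \item every term has a denotation in every environment, given by the usual
    clauses. In particular, type abstraction forms a family, type application
    selects an instance, and $\beta$-conversion is sound.
  \end{enumerate}
\end{definition}

Notice that the definition does not say \emph{which} families belong to a
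polymorphic type. We write $t_A$ for the instance of a family $t$ at $A$, and we
call a type continuous or core-compact if its dcpo is.

Let $\sigma$ be quantifier-free and let $R\subseteq D_A\times D_{A'}$. We define
a relation $\sigma[R]$ by taking $R$ at the variable $X$, equality at all other
type variables and base types, and by relating two functions when they send
related arguments to related results.

\begin{definition}
  For quantifier-free $\sigma$, a family
  $t\in\prod_A D_{\sem\sigma\eta[X:=A]}$ is \emph{parametric} if
  $(t_A,t_{A'})\in\sigma[R]$ for all types $A,A'$ and all admissible
  $R\subseteq D_A\times D_{A'}$. A Scott model is \emph{parametric} if, for all
  such $\sigma$ and all $\eta$, every element of
  $D_{\sem{\forall X.\sigma}\eta}$ is parametric.
\end{definition}

This is only a fragment of relational parametricity as usually defined, which
makes our theorem stronger. For the rest of the paper we fix a dcpo $B$ with
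$\bot$ and an element $\ok\neq\bot$ of $B$. For an open set $U$, we write
$\chi_U$ for the continuous map into $B$ with value $\ok$ on $U$ and $\bot$
elsewhere.

\begin{lemma}\label{lem:retract}
  If $B$ is the dcpo of a type in a Scott model, then the powerset $\Pow(\N)$ is
  a strict retract of the dcpo of some type.
\end{lemma}
\begin{proof}
  Call a family $(d_i)_{i\in I}$ in $D$ \emph{separated} if there are open sets
  $U_i$ such that $d_j\in U_i$ exactly when $i=j$. In that case $\Pow(I)$ is a
  strict retract of $[D\to B]$, by
  \[
    e(S)=\chi_{\bigcup_{i\in S}U_i}
    \quad\text{and}\quad q(g)=\{i\mid g(d_i)\neq\bot\}.
  \]
  The $n+1$ curried projections $B^{n+1}\to B$ are separated, by evaluation at
  the tuples $(\bot,\dots,\ok,\dots,\bot)$. So $\Pow(\{0,\dots,n\})$ is a strict
  retract of some $D_{A_n}$, say by $e_n$ and $q_n$. Put
  $s_n(S)=\{i+1\mid i\in S,\ i<n\}$. In the dcpo of
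  $\forall X.(X\To X)\To X\To X$, the open set
  \[
    \bigl\{\,t \bigm| n\in q_n\bigl(t_{A_n}(e_n\circ s_n\circ q_n)(e_n\{0\})\bigr)\bigr\}
  \]
  contains the $m$th Church numeral exactly when $m=n$. Hence the Church
  numerals are separated.
\end{proof}

\section{Quantifiers and a pigeonhole principle}\label{sec:pigeon}

\begin{definition}
  A \emph{structure} on a dcpo $D$ is a pair $(\K,r)$ of an open subset $\K$ of
  $\Op(D)$ and an open subset $r$ of the dcpo $D\times D$. \emph{Formulas} are
  generated by
  \[
    \theta ::= r(x,y)\mid\theta\wedge\theta\mid\theta\vee\theta\mid\Q x.\,\theta.
  \]
  They are interpreted in a structure in the evident way, with $\Q x.\,\theta$
  true when $\{x\mid\theta\}\in\K$. A \emph{sentence} is a closed formula.
\end{definition}

By induction, the tuples satisfying a formula form an open set. For the
quantifier, note that an open $U\subseteq D^{n+1}$ gives a continuous map
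$\vec y\mapsto\{x\mid(\vec y,x)\in U\}$ into $\Op(D)$.

With $Y$ interpreted as $B$, the instance of the type~\eqref{eq:type} at a dcpo
$D$ is
\[
  \Test(D)=\bigl[\,[[D\to B]\to B]\to[\,[D\to[D\to B]]\to B\,]\,\bigr].
\]
A pair $(k,\rho)$ of arguments for an element of $\Test(D)$ determines the
structure
\[
  \K=\{U\mid k(\chi_U)\neq\bot\},\qquad r=\{(x,y)\mid\rho(x)(y)\neq\bot\}.
\]
We say that $(k,\rho)$ satisfies a sentence if this structure does. For a
sentence $\theta$, let $\code\theta_D(k)(\rho)$ be $\ok$ if $(k,\rho)$ satisfies
$\theta$, and $\bot$ otherwise.

Given $R\subseteq D\times D'$, we call $(k,\rho)$ and $(k',\rho')$
\emph{$R$-related} if:
\begin{enumerate}
\item $\rho(x)(y)=\rho'(x')(y')$ whenever $xRx'$ and $yRy'$;
\item $k(p)=k'(p')$ for all continuous $p,p'$ such that $xRx'$ implies
  $p(x)=p'(x')$.
\end{enumerate}
Thus a family of type~\eqref{eq:type} is parametric if and only if it takes
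equal values on $R$-related pairs, for every admissible $R$.

\begin{lemma}\label{lem:sentences}
  For every sentence $\theta$, we have $\code\theta_D\in\Test(D)$, and the family
  $\code\theta$ is parametric. It belongs to the type~\eqref{eq:type} in every
  Scott model in which $Y$ is interpreted as $B$.
\end{lemma}
\begin{proof}
  There are continuous operations $\mathsf{pos}$, $\mathsf{and}$ and
  $\mathsf{or}$ on $B$ with values in $\{\bot,\ok\}$ that test, respectively,
  whether their argument, both their arguments, or at least one of their two
  arguments differ from $\bot$. Translate $r(x,y)$ as
  $\mathsf{pos}(\rho\,x\,y)$, the connectives as $\mathsf{and}$ and
  $\mathsf{or}$, and $\Q x.\,\theta$ as $\mathsf{pos}(k(\lambda x.\,v))$, where
  $v$ translates $\theta$. Abstracting over $X$, $k$ and $\rho$ gives a term of
  System~F with three free variables that denotes $\code\theta$.

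  For $R$-related pairs, a formula has the same truth value at $R$-related
  tuples. This follows by induction on the formula, applying condition~(2) to
  characteristic maps in the case of $\Q$.
\end{proof}

For $1\le l\le m$, consider the sentence
\[
  \psi_{m,l}\;=\;\Q x_1.\cdots\Q x_m.
  \bigvee_{\substack{S\subseteq\{1,\dots,m\}\\ |S|=l}}\ \bigwedge_{i,j\in S}r(x_i,x_j).
\]
Its matrix says that $l$ of the $m$ elements, counted with multiplicity, form a
clique. We write $\varphi$ for $\psi_{1,1}$, that is, for $\Q x.\,r(x,x)$.

\begin{lemma}[Pigeonhole principle]\label{lem:pigeon}
  If a structure on a core-compact dcpo satisfies $\varphi$, then there is
  $n\ge1$ such that it satisfies $\psi_{m,l}$ for all $l\ge1$ and $m\ge nl$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:clique}, the set $\{x\mid r(x,x)\}\in\K$ is a union of open
  cliques. Since $\K$ is open, it contains a finite union
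  $V=V_1\cup\dots\cup V_n$ of open cliques. We may assume $n\ge1$, as the empty
  set is a clique. If $m\ge nl$, then $l$ of any $x_1,\dots,x_m\in V$ lie in the
  same $V_i$, so the matrix of $\psi_{m,l}$ holds on $V^m$. Since $\K$ is upward
  closed and contains $V$, downward induction on $i$ shows that the subformula
  beginning with $\Q x_{i+1}$ holds on $V^i$. The case $i=0$ is the claim.
\end{proof}

\section{Making cliques smaller}\label{sec:critical}

\subsection{The basic step}
Consider the following subsets of $\N$, where $j\ge1$:
\[
  w=\{1,2,3,\dots\},\qquad a_j=w\setminus\{j\},\qquad b_j=\{0,j\}.
\]
Let $Z\subseteq\Pow(\N)$ consist of $w$, all $a_j$ and all $b_j$. The only strict
inclusions in $Z$ are $a_j\subset w$. Two members of $Z$ are disjoint if and only
if they are $a_j$ and $b_j$ for the same $j$. Hence disjointness is preserved by
the involution $z\mapsto\bar z$ of $Z$ that fixes $w$ and exchanges each $a_j$
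with $b_j$.

We define properties of subsets $S\subseteq Z$ by
\begin{align*}
  Q_*(S)&\iff w\in S;\\
  Q_J(S)&\iff a_j,b_j\in S\text{ for some }j\le J
          &&(J=1,2,\dots,\infty).
\end{align*}
Each of them is monotone, and holds of a set only if it holds of a finite
subset.

\begin{lemma}\label{lem:step}
  Let $U,U'\subseteq\Pow(\N)$ be open sets such that, for all $z\in Z$, we have
  $z\in U$ if and only if $\bar z\in U'$. Then $Q_*(U\cap Z)$ holds if and only
  if $Q_\infty(U'\cap Z)$ does.
\end{lemma}
\begin{proof}
  An open set containing $w$ contains a finite subset of $w$, and therefore
  contains $a_j$ for all large $j$. If $w\in U$, then $w\in U'$ as well. So for
  large $j$ we have $a_j\in U'$ and $a_j\in U$, and the latter gives $b_j\in U'$.
  Conversely, if $a_j\in U'$, then $w\in U'$ because $U'$ is upward closed, and
  so $w\in U$.
\end{proof}

\subsection{Iterating the step}
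Let $P$ be the product of countably many copies of $\Pow(\N)$, with coordinates
numbered from~$1$. Note that $P\cong\Pow(\N)$. For $z_1,\dots,z_n\in Z$, put
$\pt{z_1,\dots,z_n}=(z_1,\dots,z_n,w,w,\dots)\in P$.

\begin{definition}
  For $n\ge1$ and $J_1,\dots,J_n\in\{*,1,2,\dots,\infty\}$, the structure
  $M(J_1,\dots,J_n)=(\K,r_n)$ on $P$ is given by
  \begin{align*}
    U\in\K&\iff Q_{J_1}z_1.\cdots Q_{J_n}z_n.\ \pt{z_1,\dots,z_n}\in U,\\
    r_n(x,y)&\iff x_i\cap y_i\neq\emptyset\text{ for all }i\le n.
  \end{align*}
  Here $Q_Jz.\,\alpha$ abbreviates $Q_J(\{z\in Z\mid\alpha\})$.
\end{definition}

The relation $r_n$ is open. Membership of $U$ in $\K$ is always witnessed by
finitely many points of $U$, so $\K$ is open too. For the same reason, the family
$\K$ of $M(\vec J,\infty)$ is the increasing union of those of $M(\vec J,J)$ for
$J=1,2,\dots$.

\begin{definition}
  The \emph{critical pairs} are the following pairs of structures, where
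  $\vec J$ is a finite list of positive integers:
  \begin{enumerate}
  \item $M(\vec J)$ and $M(\vec J,*)$, with $\vec J$ non-empty;
  \item $M(\vec J,*)$ and $M(\vec J,\infty)$.
  \end{enumerate}
\end{definition}

Suppose that $P$ is a strict retract of $D$ by $e$ and $q$. We represent a
structure $M=(\K,r)$ on $P$ by the continuous maps $k_M$ and $\rho_M$ with values
in $\{\bot,\ok\}$ given by
\[
  k_M(p)=\ok\iff\{x\mid p(e(x))\neq\bot\}\in\K,
  \qquad
  \rho_M(x)(y)=\ok\iff r(q(x),q(y)).
\]
By induction, a formula holds at $\vec x$ in $M$ if and only if it holds at
$e(\vec x)$ for $(k_M,\rho_M)$. In particular, the two satisfy the same
sentences.

\begin{lemma}\label{lem:critical}
  For every critical pair $M,M'$, there is an admissible $R\subseteq D\times D$
  such that $(k_M,\rho_M)$ and $(k_{M'},\rho_{M'})$ are $R$-related.
\end{lemma}
\begin{proof}
  Write $M=(\K,r)$ and $M'=(\K',r')$. It suffices to find
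  $R_0\subseteq P\times P$ such that:
  \begin{enumerate}
  \item[(a)] $R_0$ contains $(\bot,\bot)$ and has no infinite strictly ascending
    chain;
  \item[(b)] if $xR_0x'$ and $yR_0y'$, then $r(x,y)\iff r'(x',y')$;
  \item[(c)] if $U,U'$ are open and $x\in U\iff x'\in U'$ whenever $xR_0x'$,
    then $U\in\K\iff U'\in\K'$.
  \end{enumerate}
  Indeed, let $R$ be the image of $R_0$ under the order embedding $e\times e$.
  By~(a), it contains $(\bot,\bot)$ and each of its directed subsets has a
  greatest element, so it is admissible. Conditions~(b) and~(c) give
  relatedness.

  Let $n$ be the length of $\vec J$. For a pair of the first kind, let $R_0$ be
  the identity relation on $\{\bot\}\cup\{\pt{\vec z}\mid\vec z\in Z^n\}$. The
  relations $r_n$ and $r_{n+1}$ agree on this set; neither relates $\bot$ to
  anything, as $n\ge1$. Since $\pt{\vec z,w}=\pt{\vec z}$, we have $\K=\K'$, and
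  membership in $\K$ depends only on the points $\pt{\vec z}$. This gives (b)
  and~(c).

  For a pair of the second kind, let
  \[
    R_0=\{(\bot,\bot)\}\cup
    \{(\pt{\vec z,z},\pt{\vec z,\bar z})\mid\vec z\in Z^n,\ z\in Z\}.
  \]
  Condition~(b) holds because the involution preserves disjointness. Let $U,U'$
  be as in~(c) and fix $\vec z\in Z^n$. Applying Lemma~\ref{lem:step} to the
  preimages of $U$ and $U'$ under the continuous map
  $S\mapsto(\vec z,S,w,w,\dots)$ yields
  \[
    Q_*z.\ \pt{\vec z,z}\in U\iff Q_\infty z.\ \pt{\vec z,z}\in U'.
  \]
  Prefixing both sides with $Q_{J_1}z_1.\cdots Q_{J_n}z_n$ gives~(c).

  In both cases (a) holds because chains in $Z$ have at most two elements and
  only finitely many coordinates vary outside $(\bot,\bot)$.
\end{proof}

\subsection{Counting}
It is important that the number $l$ in the next lemma depends only on
$J_1,\dots,J_n$.

\begin{lemma}\label{lem:count}
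  Let $J_1,\dots,J_N$ be positive integers, let $1\le n\le N$, and put
  $l=2J_1\cdots J_n+1$. Then $M(J_1,\dots,J_N)$ does not satisfy $\psi_{nl,l}$.
\end{lemma}
\begin{proof}
  Suppose that it does, and put $m=nl$. Each of the $m$ quantifiers $\Q$ unfolds
  to a block $Q_{J_1}z_1.\cdots Q_{J_N}z_N$. We instantiate the resulting $mN$
  quantifiers from left to right, keeping the remaining statement true. At a
  quantifier $Q_{J_i}z_i$ there is $j\le J_i$ such that both $a_j$ and $b_j$ keep
  it true. Fix such a $j$, and call $(z_1,\dots,z_{i-1},j)$ the current
  \emph{position}, where $z_1,\dots,z_{i-1}$ are the choices made so far in the
  same block. We choose $z_i=a_j$ if this position occurred in an even number of
  earlier blocks, and $z_i=b_j$ otherwise.

  We obtain $m$ points of $P$, one for each block, of which $l$ form a clique of
  $r_N$. For each $i\le n$ and $j\le J_i$, the disjoint sets $a_j$ and $b_j$
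  cannot both occur as $i$th coordinates in this clique. So we can declare
  exactly one of them \emph{allowed at $i$} in such a way that the first $n$
  coordinates of all points of the clique are allowed.

  Let $m_i$ be the number of blocks whose first $i$ choices are allowed, and put
  $p_i=J_1\cdots J_i$. Thus $m_0=m$ and $m_n\ge l$. There are $p_{i-1}$ allowed
  sequences of length $i-1$. Hence the blocks counted by $m_{i-1}$ fall into at
  most $p_i$ classes according to their position at $z_i$. Within a class our
  choices alternate, so in a class of size $s$ at most $(s+1)/2$ of them are
  allowed. Therefore
  \[
    m_i\le\frac{m_{i-1}+p_i}{2},
    \quad\text{and by induction}\quad m_i\le\frac{m}{2^i}+p_i.
  \]
  Since $n/2^n\le1/2$, we get $l\le m_n\le l/2+p_n$. This contradicts
  $l=2p_n+1$.
\end{proof}

\section{There is no parametric Scott model}\label{sec:main}
Let $(D_A)_{A\in\Ty}$ be a collection of dcpos with $\bot$, and suppose that $P$
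is a strict retract of $D_{A_0}$. We say that a family $t\in\prod_A\Test(D_A)$
\emph{accepts} a structure $M$ on $P$ if $t_{A_0}(k_M)(\rho_M)\neq\bot$.

\begin{theorem}\label{thm:core}
  Suppose that every $D_A$ is core-compact. Let $T$ be a sub-dcpo of
  $\prod_A\Test(D_A)$ such that:
  \begin{enumerate}
  \item $\code\theta\in T$ for every sentence $\theta$;
  \item every element of $T$ accepts both or neither of the structures in each
    critical pair.
  \end{enumerate}
  Then $T$ is not core-compact. In particular, it is not continuous.
\end{theorem}
\begin{proof}
  For a structure $M$ on $P$, let $W(M)$ be the open set of elements of $T$ that
  accept~$M$. By~(2), we have $W(M)=W(M')$ for every critical pair. Moreover,
  $k_{M(\vec J,\infty)}$ is the supremum of the chain of maps $k_{M(\vec J,J)}$,
  while the map $\rho$ is the same for all these structures. Since each
  $t_{A_0}$ is continuous, we have an increasing union
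  \begin{equation}\label{eq:union}
    W(M(\vec J,\infty))=\bigcup_{J\ge1}W(M(\vec J,J)). \tag{$\ast$}
  \end{equation}

  Assume for a contradiction that $T$ is core-compact. The structure $M(*)$
  satisfies $\varphi$, so $\code\varphi\in W(M(*))$. Hence there is an open
  $U\subseteq T$ with
  \[
    \code\varphi\in U\ll W(M(*)).
  \]
  We choose positive integers $J_1,J_2,\dots$ such that
  $U\ll W(M(J_1,\dots,J_N))$ for every $N\ge1$. Suppose that the list $\vec J$
  chosen so far satisfies $U\ll W(M(\vec J,*))$, as the empty list does. Then
  $U\ll W(M(\vec J,\infty))$. The set $\{V\mid U\ll V\}$ is open in $\Op(T)$, so
  by~\eqref{eq:union} there is $J$ with
  \[
    U\ll W(M(\vec J,J))=W(M(\vec J,J,*)).
  \]
  We append $J$ to the list and continue.

  Now put $l_n=2J_1\cdots J_n+1$ and
  \[
    \theta_N=\varphi\wedge\bigvee_{n=1}^N\psi_{nl_n,l_n}.
  \]
  The families $\code{\theta_N}$ form a chain in $T$. By
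  Lemma~\ref{lem:pigeon}, a structure on any $D_A$ that satisfies $\varphi$
  satisfies some $\theta_N$. So the supremum of the chain is $\code\varphi$. As
  $U$ is open, $\code{\theta_N}\in U$ for some $N$. Then $\code{\theta_N}$
  accepts $M(J_1,\dots,J_N)$, so this structure satisfies $\psi_{nl_n,l_n}$ for
  some $n\le N$. This contradicts Lemma~\ref{lem:count}.
\end{proof}

\begin{theorem}\label{thm:main}
  If all types of a parametric Scott model of System~F are core-compact, then
  they are all singletons. In particular, there is no non-trivial parametric
  Scott model in continuous dcpos.
\end{theorem}
\begin{proof}
  Suppose that some type is not a singleton, and let $B$ be its dcpo. By
  Lemma~\ref{lem:retract}, $P$ is a strict retract of some $D_{A_0}$. Let $T$ be
  the dcpo of the type~\eqref{eq:type}. It satisfies condition~(1) of
  Theorem~\ref{thm:core} by Lemma~\ref{lem:sentences}, and condition~(2) by
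  Lemma~\ref{lem:critical} and parametricity. So $T$ is not core-compact,
  contrary to assumption.
\end{proof}

\begin{remark}
  One cannot escape the theorem by changing the order on polymorphic types.
  Suppose that in Definition~\ref{def:model}(2) instantiation is only a
  continuous injection into the product. The sets $W(M)$ are still open. The
  elements $\code{\theta_N}$ still form a chain, since $\code{\theta_N}$ and
  $\code{\theta_{N+1}}$ are the values at $y=\bot$ and $y=\ok$ of the definable,
  hence monotone, map that expresses $\theta_N\vee(y\wedge\theta_{N+1})$. The
  supremum of the chain has the same instances as $\code\varphi$, so it equals
  $\code\varphi$. The rest of the proof is unchanged.
\end{remark}

\section{Polymorphic PCF and full abstraction}\label{sec:fa}
\emph{Polymorphic PCF} is System~F with a base type $\iota$, the constants
$\mathsf{zero}$, $\mathsf{succ}$, $\mathsf{pred}$ and
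$\mathsf{ifz}:\iota\To\iota\To\iota\To\iota$ of PCF, and a constant
$\fix:\forall X.(X\To X)\To X$. A type is \emph{simple} if it is built from
$\iota$ and $\To$ only. A \emph{simple extension} of polymorphic PCF adds any
number of constants of simple types, each denoting an element of the Scott model
of PCF. An example is parallel-or, $\por:\iota\To\iota\To\iota$, which returns
$0$ if either argument is $0$, returns $1$ if both are positive, and is undefined
otherwise.

A Scott model of such a language interprets $\iota$ as the flat domain
$\N_\bot$, the constants of simple type as prescribed, and $\fix$ as the family
of least fixed point operators. From now on $Y$ is $\iota$, $B=\N_\bot$ and
$\ok=0$.

We first describe the programs of type~\eqref{eq:type}. Fix variables
$k:(X\To\iota)\To\iota$ and $\rho:X\To X\To\iota$. A \emph{normal term} is a term
of simple type generated by
\[
  v ::= \bot\mid\lambda z.\,v\mid h\,v_1\cdots v_m\mid k(\lambda x.\,v)\mid\rho\,\xi\,\xi'.
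\]
Here $z$ is a variable of simple type, $h$ is a variable or constant of simple
type, $x$ is a variable of type $X$, and each of $\xi,\xi'$ is a variable of type
$X$ or $\bot$. The symbol $\bot$ denotes the least element.

\begin{lemma}\label{lem:normal}
  Let $u$ be a closed term of type~\eqref{eq:type} in a simple extension. There
  are normal terms $v_0,v_1,\dots$ of type $\iota$, with no free variables other
  than $k$ and $\rho$, such that in every Scott model $\sem u$ is the supremum of
  the chain $\sem{\Lambda X.\lambda k.\lambda\rho.\,v_n}$. Consequently, $\sem u$
  is parametric.
\end{lemma}
\begin{proof}
  Add a constant $\Omega:\forall X.X$ denoting the family of least elements,
  which is $\sem{\Lambda X.\,\fix\,X\,(\lambda x.x)}$. Let $u_n$ be $u$ with
  $\fix$ replaced by $\Lambda X.\lambda f.\,f^n(\Omega X)$. These replacements
  denote a chain with supremum $\sem\fix$. Abstracting $u$ over $\fix$ gives a
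  term that denotes a continuous map, so the $\sem{u_n}$ form a chain with
  supremum $\sem u$.

  By Girard's normalisation theorem for System~F~\cite{GLT}, with constants
  regarded as variables, $u_n\,X\,k\,\rho$ has a $\beta$-normal form. Consider a
  $\beta$-normal term of quantifier-free type whose free variables have
  quantifier-free types. It is a $\lambda$-abstraction, or $\Omega$ applied to
  arguments, or another variable or constant applied to terms of quantifier-free
  types. In the second case it denotes $\bot$, and we replace it by $\bot$.
  Proceeding recursively, we obtain a simply typed term over $\iota$ and $X$.
  After $\eta$-expanding the arguments of $k$, it is a normal term $v_n$.

  Let $R$ be admissible. At simple types $\sigma[R]$ is equality, so all
  constants in $v_n$ are related to themselves, and $R$ relates $\bot$ to $\bot$.
  By induction, $v_n$ takes related values in related environments. So each
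  member of the chain is parametric, and hence so is its supremum.
\end{proof}

A model is \emph{fully abstract} if it is sound and computationally adequate, and
gives equal denotations to closed terms that no program context of type $\iota$
distinguishes.

\begin{theorem}\label{thm:fa}
  No Scott model whose types are all core-compact is fully abstract for
  polymorphic PCF with parallel-or, or for any simple extension containing
  parallel-or.
\end{theorem}
\begin{proof}
  Suppose that we have such a model, and let $A_0$ be $\iota\To\iota$. Identify
  $P$ with $\Pow(\N)$ by a computable pairing. Then $P$ is a strict retract of
  $D_{A_0}$: let $e(S)=\chi_S$ and $q(f)=\{i\in\N\mid f(i)\neq\bot\}$.

  For each structure $M$ in a critical pair, $k_M$ and $\rho_M$ are definable by
  closed terms. Indeed, for truth values in $\{\bot,0\}$, conjunction is
  definable from $\mathsf{ifz}$, disjunction is $\por$, and the disjunction of a
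  sequence $g$ is
  \[
    \fix\,(\iota\To\iota)\,
    \bigl(\lambda h.\lambda i.\,\por\,(g\,i)\,(h\,(\mathsf{succ}\,i))\bigr)\,\mathsf{zero}.
  \]
  The definitions of $k_M$ and $\rho_M$ use only these connectives, tests for
  definedness, and the points $e\pt{\vec z}$. The latter are definable uniformly
  in the indices of $\vec z$, because the sets $\pt{\vec z}$ are uniformly
  decidable.

  Let $s_M$ be the closed term $\lambda t.\,t\,A_0\,k_M\,\rho_M$, where $t$ has
  type~\eqref{eq:type}. Given a program context $C[-]$ of type $\iota$, choose
  fresh $X,k,\rho$ and put
  \[
    u=\Lambda X.\lambda k.\lambda\rho.\ C[\lambda t.\,t\,X\,k\,\rho].
  \]
  Then $u$ is a closed term of type~\eqref{eq:type}, and
  $\sem{C[s_M]}=\sem u_{A_0}(k_M)(\rho_M)$. By Lemmas~\ref{lem:critical}
  and~\ref{lem:normal}, we get $\sem{C[s_M]}=\sem{C[s_{M'}]}$ for every critical
  pair $M,M'$. By soundness and adequacy, no context distinguishes $s_M$ from
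  $s_{M'}$. Full abstraction now gives $\sem{s_M}=\sem{s_{M'}}$.

  So the dcpo of the type~\eqref{eq:type} satisfies condition~(2) of
  Theorem~\ref{thm:core}. It satisfies condition~(1) by
  Lemma~\ref{lem:sentences}. Hence it is not core-compact, a contradiction.
\end{proof}

\section{Semidecidable propositions and terms of polymorphic type}
\label{sec:semidec}
The dcpos of the Scott model of PCF are algebraic and effectively
given~\cite{Plotkin77}. An element is \emph{computable} if the set of compact
elements below it is recursively enumerable. Denotations of PCF terms with
parallel-or are computable, and application is effective on computable elements.
Plotkin's definability theorem says that one simple extension of PCF defines all
computable elements. We show that nothing of the kind holds at polymorphic
types, even for parametric families.

For a core-compact dcpo $D$, define
\[
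  c_D(k)(\rho)=
  \begin{cases}
    0&\text{if $(k,\rho)$ satisfies $\psi_{l^2,l}$ for every $l\ge1$;}\\
    \bot&\text{otherwise.}
  \end{cases}
\]
Although this is an infinite conjunction, it can be verified in finite time.

\begin{proposition}\label{prop:semidec}
  The maps $c_D$ belong to $\Test(D)$ and form a parametric family. If $D$
  interprets a simple type and $k,\rho$ are computable, then the proposition
  ``$c_D(k)(\rho)$ is defined'' is semidecidable, uniformly in the type and in
  indices for $k$ and $\rho$.
\end{proposition}
\begin{proof}
  The map $c_D$ is monotone. Suppose that the supremum of a directed family of
  pairs $(k_i,\rho_i)$ satisfies every $\psi_{l^2,l}$. By continuity of
  $\code\varphi_D$, some member satisfies $\varphi=\psi_{1,1}$. By
  Lemma~\ref{lem:pigeon}, there is $n$ such that this member satisfies
  $\psi_{l^2,l}$ for all $l\ge n$. Some larger member also satisfies the finitely
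  many remaining sentences. Thus $c_D$ is continuous. The family is parametric
  because each $\code{\psi_{l^2,l}}$ is.

  Now let $D$ be algebraic. If $x$ is compact and $r(x,x)$, then
  ${\uparrow}x$ is an open clique, and these cliques cover $\{x\mid r(x,x)\}$. By
  the proof of Lemma~\ref{lem:pigeon}, $c_D(k)(\rho)$ is therefore defined if and
  only if there is a finite set $F$ of compact elements such that:
  \begin{enumerate}
  \item $\rho(x)(x)$ is defined for all $x\in F$, and $k(\chi_{{\uparrow}F})$ is
    defined;
  \item $(k,\rho)$ satisfies $\psi_{l^2,l}$ for all $l$ with $1\le l<|F|$.
  \end{enumerate}
  For a simple type and computable $k$ and $\rho$, we can enumerate the sets $F$
  and semidecide both conditions.
\end{proof}

\begin{theorem}\label{thm:undefinable}
  In no simple extension of polymorphic PCF, and in no Scott model, is there a
  closed term $u$ of type~\eqref{eq:type} with $\sem u_\iota=c_{\N_\bot}$.
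  Moreover, $c_{\N_\bot}$ is not the pointwise supremum of any set of maps
  $\sem u_\iota$.
\end{theorem}
\begin{proof}
  We identify a structure on $\N_\bot$ with the pair $(k,\rho)$ that represents
  it as in Section~\ref{sec:critical}, with $e$ and $q$ the identity. Let
  $\mathsf{Pt}$ be the structure with $\K=\{U\mid0\in U\}$ and $r=\{(0,0)\}$. It
  satisfies every sentence, so $c_{\N_\bot}$ is defined at $\mathsf{Pt}$.

  For $d\ge1$, code the sequences over $\{1,\dots,(d+1)^2\}$ of length between
  $1$ and $d$ as natural numbers. Let $\mathsf{Tr}_d$ be the following structure.
  Two sequences are related if one is a prefix of the other. An open set is in
  $\K$ if it contains all one-step extensions of some sequence, possibly empty,
  of length less than $d$. Every member of $\K$ contains at least $(d+1)^2$
  sequences. So if $\mathsf{Tr}_d$ satisfied $\psi_{(d+1)^2,d+1}$, we could
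  instantiate the quantifiers with distinct sequences and obtain a clique with
  $d+1$ elements. But cliques have at most $d$ elements. Hence $c_{\N_\bot}$ is
  undefined at every $\mathsf{Tr}_d$.

  It remains to show that if $\sem u_\iota$ is defined at $\mathsf{Pt}$, then it
  is defined at some $\mathsf{Tr}_d$. By Lemma~\ref{lem:normal}, some $v_n$ is
  defined at $\mathsf{Pt}$. Choose $d\ge1$ at least the number of occurrences of
  $k$ in $v_n$. We prove the following by induction on normal terms $v$.
  \begin{quote}
    Let $\pi$ be a sequence such that $v$ has at most $d-|\pi|$ occurrences of
    $k$. Evaluate $v$ in $\mathsf{Pt}$ with all free variables of type $X$ set to
    $0$, and in $\mathsf{Tr}_d$ with these variables set to non-empty prefixes of
    $\pi$. Give the variables of simple type the same values in both. Then the
    first value is below the second.
  \end{quote}
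  The case $\bot$ is trivial, abstraction is treated pointwise, and the case
  $h\,v_1\cdots v_m$ follows from monotonicity of $h$. If $\rho\,\xi\,\xi'$ is
  defined in $\mathsf{Pt}$, then $\xi$ and $\xi'$ are variables. Their values in
  $\mathsf{Tr}_d$ are prefixes of $\pi$, so both evaluations give $0$. Finally,
  suppose that $k(\lambda x.\,v)$ is defined in $\mathsf{Pt}$. Then $|\pi|<d$,
  and $v$ is defined in $\mathsf{Pt}$ at $x=0$. By the induction hypothesis, $v$
  is defined in $\mathsf{Tr}_d$ when $x$ is any one-step extension of $\pi$. So
  again both evaluations give $0$.

  Taking $\pi$ empty, we see that $v_n$, and hence $\sem u_\iota$, is defined at
  $\mathsf{Tr}_d$.
\end{proof}

\section{Size matters}\label{sec:size}
One might expect that the difficulty with parametric models is one of size, as
it is for sets~\cite{Reynolds84}. With a hierarchy of universes, as
in~\cite{deJong}, size is easy to deal with: a product over all domains of one
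level lives at the next level, and its parametric families form a sub-dcpo.
Parametric models of such predicative polymorphism are studied
in~\cite{DunphyReddy}.

However, Theorem~\ref{thm:core} does not require $T$ to be among the dcpos $D_A$
over which the quantifier ranges. So raising the universe level does not help.

\begin{theorem}
  Let $(D_A)_{A\in\Ty}$ be any family of core-compact dcpos with $\bot$ that
  includes $[\N_\bot\to\N_\bot]$, for instance the dcpos of the Scott model of
  PCF. Then the dcpo of parametric families in $\prod_A\Test(D_A)$ is not
  continuous. Neither is any of its sub-dcpos that contains all the families
  $\code\theta$.
\end{theorem}
\begin{proof}
  We saw in the proof of Theorem~\ref{thm:fa} that $P$ is a strict retract of
  $[\N_\bot\to\N_\bot]$. Apply Theorem~\ref{thm:core}, using
  Lemmas~\ref{lem:sentences} and~\ref{lem:critical}.
\end{proof}

The type~\eqref{eq:type} has a single, outermost quantifier, and the families
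$\code\theta$ are definable using parallel-or. So the obstruction already occurs
for polymorphism in the style of ML. The dcpos in question have no basis at all,
whether small or large. Although our proofs are classical, they also limit what
can be constructed in settings such as~\cite{deJong,deJongEscardo}, since these
are compatible with classical mathematics.

\section{Conclusion and future work}\label{sec:conclusion}
The Scott model of PCF rests on two ideas: every element is a limit of finite
approximations, and every continuous map counts as a function. We have shown
that the two cannot be kept together in a parametric model of polymorphism, nor
in a fully abstract model of polymorphic PCF with parallel-or. We have also seen
that at a polymorphic type there are semidecidable, parametric tests that do not
arise from programs. We leave three questions open.
\begin{enumerate}
\item Is there a non-trivial parametric Scott model of System~F in arbitrary
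  dcpos with $\bot$? By Theorem~\ref{thm:main}, some of its types would have to
  fail to be core-compact.
\item Is there an analogous obstruction for stable or sequential functions? Our
  sentences $\psi_{m,l}$ use parallel disjunction.
\item Is there a natural extension of polymorphic PCF that defines all
  computable parametric families? By Theorem~\ref{thm:undefinable}, constants of
  simple type do not suffice.
\end{enumerate}

\end{document}
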